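\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OpenFrame}{\par\medskip\hrule height 0.8pt\medskip}
\newcommand{\CloseFrame}{\par\medskip\hrule height 0.8pt\medskip}
\newcommand{\subsec}[1]{\par\medskip\textbf{#1. }}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\opt}{opt}

\title{Nonuniform Graph Partitioning\\ with Nearly Optimal Capacity Violation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We present new bi-criteria algorithms for Minimum Nonuniform Graph Partitioning, the problem of distributing the vertices of a graph among $k$ bins of different capacities while cutting few edges. For unrelated weights, our algorithm exceeds the capacities by a factor of $2+\eps$. Its approximation ratio is $O_\eps(\sqrt{\log n\log k})$ on general graphs and $O_\eps(1)$ on graphs excluding a fixed minor. \citet{MM} obtained these ratios with the factor $5+\eps$. Under the Almost-Exponential Time Hypothesis, no constant below $2$ is possible.

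When the weight of a vertex is the same in all bins, we obtain the same ratios with the factor $1+\eps$. The best ratio previously known with this factor was $O_\eps(\log n)$, due to \citet*{ORS}. For unrelated $d$-dimensional weights, we reduce the factor from $5d(1+\eps)$ to $O(\log d/\log\log d)$, with ratio $O(\sqrt{\log n\log (kd)})$.
\end{abstract}

\section{Introduction}
This paper is about the Minimum Nonuniform Graph Partitioning problem of \citet*{KNST}. An instance consists of a graph $G=(V,E)$ on $n$ vertices and capacities $\rho_1,\dots,\rho_k$. We look for a partition $P_1,\dots,P_k$ of $V$ with $|P_i|\le\rho_i n$ that cuts as few edges as possible. One may think of the vertices as communicating jobs and of the bins $P_i$ as machines of different sizes.

Unless $P=NP$, no finite approximation ratio is possible if the capacities must be met exactly, even when they are all equal \citep{AR}. So algorithms are allowed to exceed the capacities by some factor, which we call the \emph{violation}. Their cost is compared with $OPT$, the cost of the best partition that has no violation. In the scheduling example, the violation is the factor by which the machines are overloaded, so its constant matters.

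\citet{KNST} obtained ratio $O(\log n)$ with constant violation. \citet{MM} obtained ratio $O_\eps(\sqrt{\log n\log k})$ with violation $5+\eps$. This is the ratio that \citet*{KNS} had achieved for equal capacities. Violation $1+\eps$ was reached first for equal capacities, with ratio $O_\eps(\log^{1.5}n)$ by \citet{AR} and $O_\eps(\log n)$ by \citet{FF}. Recently, \citet*{ORS} reached it for arbitrary capacities, with ratio $O_\eps(\log n)$. These three results concern cardinality constraints. For the following more general problem, we know of no improvement on the violation $5+\eps$.

\begin{definition}[Unrelated weights; \citealp{MM}]
The input is a graph $G=(V,E)$, an integer $k\ge2$, measures $\mu_1,\dots,\mu_k$ on $V$, and positive capacities $\rho_1,\dots,\rho_k$. A partition $P_1,\dots,P_k$ of $V$, in which empty parts are allowed, is feasible if $\mu_i(P_i)\le\rho_i$ for all $i$. Its cost is the number of edges it cuts.
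\end{definition}

Throughout the paper we assume that a feasible partition exists. Our main result lowers the violation to $2+\eps$ and keeps the ratio.

\begin{theorem}\label{thm:unrelated}
For every fixed $\eps>0$, there is a randomized algorithm for unrelated weights that runs in expected polynomial time and always returns a partition with $\mu_i(P_i)\le(2+\eps)\rho_i$ for all $i$. Its expected cost is $O_\eps(\sqrt{\log n\log k})\cdot OPT$. On graphs excluding a fixed minor, its expected cost is $O_\eps(1)\cdot OPT$.
\end{theorem}

When $E=\varnothing$, minimizing the violation is the same as minimizing the makespan on unrelated machines. \citet*{LST} gave a $2$-approximation for that problem. \citet*{APV} showed that it has no randomized polynomial-time $(2-\eps)$-approximation for any constant $\eps>0$, assuming that no randomized algorithm solves $n$-variable 3-SAT in time $2^{O(n^{1-\delta})}$ for a constant $\delta>0$ (randomized Almost-ETH). Under this hypothesis, the constant $2$ in Theorem~\ref{thm:unrelated} is optimal, whatever the approximation ratio.

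This barrier disappears when all bins use the same measure, as in the original problem.

\begin{theorem}\label{thm:identical}
Suppose that $\mu_1=\dots=\mu_k=\mu$. For every fixed $\eps\in(0,1/2)$, there is a randomized polynomial-time algorithm that with high probability returns a partition with $\mu(P_i)\le(1+\eps)\rho_i$ for all $i$ and with cost
\[
O\big(\eps^{-1}\log(1/\eps)\sqrt{\log n\log k}\,\big)\cdot OPT.
\]
On graphs excluding a fixed minor, the cost is $O(\eps^{-1}\log(1/\eps))\cdot OPT$.
\end{theorem}

Thus one algorithm has both the violation of \citet{ORS} and the ratio of \citet{MM}. For constant $\eps$, the ratio is $o(\log n)$ whenever $k=n^{o(1)}$.

We also consider bins that have several resources. The version with identical bins was studied by \citet{AFK}.

\begin{definition}[Unrelated $d$-dimensional weights; \citealp{MM}]
Bin $i$ has $c_j(i)>0$ units of resource $j\in[d]$, and vertex $v$ uses $r_j(v,i)\ge0$ of them if it is placed in bin $i$. A partition has violation $\beta$ if $\sum_{v\in P_i}r_j(v,i)\le\beta\,c_j(i)$ for all $i$ and $j$. It is feasible if it has violation $1$.
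\end{definition}

\begin{theorem}\label{thm:multi}
For every fixed $\eps>0$, there is a randomized algorithm for unrelated $d$-dimensional weights that runs in expected polynomial time and always returns a partition with violation at most $d+1+\eps$. For large $d$, the violation is $O(\log d/\log\log d)$. The expected cost is $O_\eps(\sqrt{\log n\log(kd)})\cdot OPT$, and $O_\eps(1)\cdot OPT$ on graphs excluding a fixed minor.
\end{theorem}

The previous violation was $5d(1+\eps)$. Ours matches the bound of \citet{HS} for $E=\varnothing$. Even in that case, violation $(\log d)^{1-\eps}$ is impossible unless $NP\subseteq ZPTIME(n^{\mathrm{polylog}\,n})$ \citep{San}.

We use the SDP relaxation of \citet{MM} and, as they do, the orthogonal separators of \citet*{CMM} and \citet{BFK}. The new part is what we do with the separators. Instead of placing them in bins, we use them to cut the graph into \emph{cells} that can be assigned to the bins \emph{fractionally} with violation $1+\eps$. The cells are then treated as independent jobs, and known scheduling algorithms finish the work. The difficulty is to construct the cells while losing only a constant factor in the cost.

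For Theorem~\ref{thm:identical}, we refine the output of Theorem~\ref{thm:unrelated} until every piece either lies almost entirely in one optimal part or is small enough to be packed greedily (Appendix~\ref{sec:identical}).

We leave two questions open. We do not know whether $2+\eps$ can be replaced with exactly $2$ in Theorem~\ref{thm:unrelated}. We also do not know whether $\log(kd)$ can be replaced with $\log k$ in Theorem~\ref{thm:multi}. The latter matters only when $d$ is superpolynomial in $k$. In that range, Theorem~\ref{thm:unrelated} and the reduction of \citet[Appendix~C]{MM} still give violation $(2+\eps)d$ with ratio $O_\eps(\sqrt{\log n\log k})$.

All proofs allow nonnegative edge costs; sums over edges should then be read as weighted sums. As is customary, we ignore numerical precision in solving SDPs and in sampling.

\section{Algorithm}\label{sec:algorithm}
We treat all $d\ge1$ together. Let $a_{ij}(v)=r_j(v,i)/c_j(i)$ and $a_{ij}(S)=\sum_{v\in S}a_{ij}(v)$. For Theorem~\ref{thm:unrelated}, take $d=1$ and $a_{i1}=\mu_i/\rho_i$. We call $a_{ij}(P_i)$ a \emph{load} of bin $i$. A set \emph{separates} $u$ and $v$ if it contains exactly one of them.

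\subsec{SDP Relaxation}
We write the relaxation of \citet{MM} with one copy of the capacity constraints for each resource. A feasible partition gives a solution in which $\bar u_i$ is a fixed unit vector for $u\in P_i$ and is zero otherwise. Hence the optimal value $SDP$ is at most $OPT$.

\OpenFrame
\noindent\textbf{SDP Relaxation}
\[
\min\ \frac12\sum_{i=1}^k\sum_{(u,v)\in E}\|\bar u_i-\bar v_i\|^2
\]
\noindent\textbf{subject to}, for all $u,v,w\in V$, $i\in[k]$ and $j\in[d]$,
\begin{align}
\textstyle\sum_{v\in V} a_{ij}(v)\|\bar v_i\|^2&\le1,\label{sdp:load}\\
\textstyle\sum_{v\in V} a_{ij}(v)\langle\bar u_i,\bar v_i\rangle&\le\|\bar u_i\|^2,\label{sdp:spread}\\
\textstyle\sum_{i=1}^k\|\bar u_i\|^2&=1,\label{sdp:one}\\
\|\bar u_i-\bar v_i\|^2+\|\bar v_i-\bar w_i\|^2&\ge\|\bar u_i-\bar w_i\|^2,\label{sdp:tr1}\\
0\le\langle\bar u_i,\bar v_i\rangle&\le\|\bar u_i\|^2.\label{sdp:tr2}
\end{align}
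\CloseFrame

\subsec{Fractional Covers}
We use the SDP only to construct the following object, which is a relative of the configuration LP solutions of \citet{BFK} and \citet{KNST}.

\begin{definition}
A \emph{$\lambda$-cover} is a list of pairs $(i,S)$, where $i\in[k]$ and $S\subseteq V$, with weights $\nu(i,S)>0$. Writing $x_i(v)=\sum_{S\ni v}\nu(i,S)$, we require that
\begin{itemize}
\item[(C1)] $1\le\sum_i x_i(v)\le2$ for every vertex $v$;
\item[(C2)] $a_{ij}(S)\le\lambda$ for every listed pair $(i,S)$ and every $j$;
\item[(C3)] $\sum_v a_{ij}(v)x_i(v)\le\lambda$ for all $i$ and $j$.
\end{itemize}
Let $\Delta(u,v)$ be the total weight of the pairs whose set separates $u$ and $v$. The \emph{cost} of the cover is $\sum_{(u,v)\in E}\Delta(u,v)$.
\end{definition}

\begin{lemma}\label{lem:cover}
For every fixed $\delta\in(0,1/10]$, we can find in expected polynomial time a $(1+6\delta)$-cover of cost at most $D\cdot OPT$. Here $D=O_\delta(\sqrt{\log n\log(kd)})$ in general, and $D=O_\delta(1)$ for graphs excluding a fixed minor.
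\end{lemma}

The proof follows \citet{BFK} and \citet{MM} and is given in Appendix~\ref{sec:separators}. After dividing all weights $a_{ij}(v)$ by $1+6\delta$, we may assume that we have a $1$-cover.

\subsec{Algorithm}
Consider first a simple attempt. Draw each pair $(i,S)$ about $R\,\nu(i,S)$ times, and let each draw give bin $i$ a $1/R$ share of every vertex of $S$. Vertices that no drawn set separates receive the same shares, so they can be merged into one cell. If $R$ is logarithmic in the size of the instance, all loads and total shares are concentrated, and we get a good fractional assignment of the cells. However, the cost is about $R$ times the cost of the cover. If $R$ is a constant, some vertices do not receive enough shares. We would like to repeat the procedure for them, but their bins may already be full.

To avoid this, we \emph{reserve} space. Each vertex $v$ has a remaining \emph{demand} $\theta(v)\in[0,1]$, and bin $i$ keeps room for a $\theta(v)x_i(v)$ share of it. Shares are handed out in $T$ small rounds, in the spirit of the nibble method of \citet{Rodl}. A bin takes part in a round only if almost all of the vertices for which it keeps room are on schedule. In this way the used space plus the reserved space grows by only $O(1/T)$, \emph{whatever the random choices are}. We then repeat with $T$ doubled.

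\OpenFrame
\noindent\textbf{Algorithm for Constructing Cells}

\smallskip
\noindent\textbf{Input:} a $1$-cover $\nu$ and a number $\eps\in(0,1]$.

\smallskip
\noindent\textbf{Output:} a partition of $V$ into cells $C$, and shares $y_i(C)$.
\begin{itemize}
\item Set $\theta(v)=1$ for all $v$. Run phases $s=1,2,\dots$ until all demands are zero.
\item In phase $s$, let $T=T_s=2^s\lceil6/\eps\rceil$, $\Lambda=2dT^2$, $N=N_s=\lceil24T^3\ln\Lambda\rceil$, and
\[L_{ij}=\sum_v a_{ij}(v)x_i(v)\theta(v).\]
At the start of the phase no vertex is \emph{late}. Perform the following round $T$ times, keeping $\theta$ fixed.
\begin{enumerate}
\item Call bin $i$ \emph{blocked} if $\sum_{v\text{ late}}a_{ij}(v)x_i(v)>1/T$ for some $j$.
\item Draw each pair $(i,S)$ a number of times $X_{i,S}$, where the $X_{i,S}$ are independent Poisson variables with means $N\nu(i,S)$. Let $Z_i(v)=\sum_{S\ni v}X_{i,S}$.
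\item Say that bin $i$ \emph{overflows} if $\sum_v a_{ij}(v)\theta(v)Z_i(v)>N(L_{ij}+1/T)$ for some $j$. A bin \emph{accepts} if it is not blocked and does not overflow.
\item Give every accepting bin $i$ a share $\dfrac{\theta(v)Z_i(v)}{N(T-2)}$ of every vertex $v$.
\item If $\sum_{i\text{ accepts}}Z_i(v)<N(1-2/T)$, mark $v$ as late for the rest of the phase.
\end{enumerate}
At the end of the phase, decrease each $\theta(v)$ by the total share of $v$ given out in the phase, stopping at zero.
\item Let $s(v)$ be the last phase that $v$ enters with positive demand. Put $u$ and $v$ in the same cell if $s(u)=s(v)$ and no set drawn in phases $1,\dots,s(u)$ separates them.
\item For a cell $C$, take any $v\in C$. Let $y_i(C)$ be the total share of $v$ given to bin $i$, divided by the total share of $v$ given to all bins.
\end{itemize}
\CloseFrame

Note that $L_{ij}\le1$ by (C3), and $T\ge12$. Note also that if $v$ does not satisfy the condition of Step~5 in some round, then the shares of $v$ given out in that round add up to at least $\theta(v)/T$.

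\subsec{Analysis}
We prove the following theorem and then derive Theorem~\ref{thm:unrelated} from it.

\begin{theorem}\label{thm:cells}
The algorithm runs in expected polynomial time. Its output always satisfies the following.
\begin{itemize}
\item[(a)] $\sum_i y_i(C)=1$ for every cell $C$.
\item[(b)] If $y_i(C)>0$, then $a_{ij}(C)\le1$ for all $j$.
\item[(c)] $\sum_C y_i(C)a_{ij}(C)\le1+\eps$ for all $i$ and $j$.
\end{itemize}
Any two vertices $u$ and $v$ lie in different cells with probability at most $O(\eps^{-4}\log(2d/\eps))\cdot\Delta(u,v)$.
\end{theorem}

The next two lemmas concern one phase, and we condition on everything that happened before it. Let $\theta$ and $\theta'$ be the demands before and after the phase. Let $z_i(v)$ be the share of $v$ given to bin $i$ during the phase.

\begin{lemma}\label{lem:reserve}
For all $i$ and $j$, and for every outcome of the random choices,
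\[
\sum_v a_{ij}(v)z_i(v)+\sum_v a_{ij}(v)x_i(v)\theta'(v)\le L_{ij}+\frac6T.
\]
\end{lemma}
\begin{proof}
If bin $i$ never accepts, the first sum is zero and the second is at most $L_{ij}$. Otherwise, let $t$ be the last round in which it accepts. The bin does not overflow in the rounds in which it accepts, so the first sum is at most
\[
\frac{t(L_{ij}+1/T)}{T-2}\le\frac tT L_{ij}+\frac3{T-2}\le\frac tT L_{ij}+\frac4T.
\]
The bin is not blocked in round $t$. Hence the vertices that are late at the start of round $t$ contribute at most $1/T$ to the second sum. For every other vertex $v$, at least $\theta(v)/T$ was given out in each of the first $t-1$ rounds, so $\theta'(v)\le(1-(t-1)/T)\theta(v)$. Thus the second sum is at most $(1-t/T)L_{ij}+2/T$. Adding the two bounds proves the lemma.
\end{proof}

We need three standard facts. Let $\mathbf X=(X_p)$ be a vector of independent Poisson variables, let $w_p\in[0,1]$, and let $\gamma\in(0,1]$.
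\begin{itemize}
\item[(P1)] If $Y=\sum_pw_pX_p$ and $\Exp Y\le N$, then $\Pr(Y>\Exp Y+\gamma N)\le e^{-\gamma^2N/3}$.
\item[(P2)] If $Y$ is Poisson, then $\Pr(Y<(1-\gamma)\Exp Y)\le e^{-\gamma^2\Exp Y/2}$.
\item[(P3)] $\Exp[X_p\,g(\mathbf X)]=\Exp[X_p]\cdot\Exp[g(\mathbf X+e_p)]$ for every bounded function $g$.
\end{itemize}

\begin{lemma}\label{lem:late}
For every vertex $v$, $\Pr(\theta'(v)>0)\le2^{-T}$.
\end{lemma}
\begin{proof}
Let $f_t$ be the maximum, over all vertices, of the probability of being late after round $t$, so that $f_0=0$. A vertex that is never late has $\theta'(v)=0$. It therefore suffices to bound $f_T$. Put $q=e^{-N/(12T^2)}\le\Lambda^{-2T}$, and consider round $t$.

By (C3), $\Exp\sum_{v\text{ late}}a_{ij}(v)x_i(v)\le f_{t-1}$. By Markov's inequality and a union bound over $j$, bin $i$ is blocked with probability at most $dTf_{t-1}$. This event is independent of the draws of round $t$.

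The sum tested in Step~3 equals $\sum_S w_SX_{i,S}$, where $w_S=\sum_{v\in S}a_{ij}(v)\theta(v)\le1$ by (C2). Its mean is $NL_{ij}\le N$. One additional draw increases it by at most $1\le N/(2T)$. By (P1) with $\gamma=1/(2T)$, bin $i$ overflows with probability at most $dq$, even with an additional draw of a given pair. Using (P3), we get
\begin{equation}\label{eq:lost}
\Exp\big[X_{i,S}\cdot\mathbf 1(i\text{ does not accept})\big]\le N\nu(i,S)\,(dTf_{t-1}+dq).
\end{equation}

Fix $v$, and let $M=N\sum_ix_i(v)\ge N$. The number of draws containing $v$ is Poisson with mean $M$. By (P2), it is less than $(1-1/T)M$ with probability at most $q$. Summing (\ref{eq:lost}) over the pairs with $v\in S$, we see that the expected number of these draws that are not accepted is at most $M(dTf_{t-1}+dq)$. So this number exceeds $M/T$ with probability at most $dT^2f_{t-1}+dTq$. If neither event occurs, at least $(1-2/T)N$ draws containing $v$ are accepted, and $v$ is not marked in this round. Therefore,
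\[
f_t\le(1+dT^2)f_{t-1}+(1+dT)q\le\Lambda(f_{t-1}+q).
\]
It follows that $f_T\le2\Lambda^Tq\le2\Lambda^{-T}\le2^{-T}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cells}]
By Lemma~\ref{lem:late}, $\Pr(s(v)\ge s)\le2^{-T_{s-1}}$ for $s\ge2$. So phase $s$ is executed with probability at most $n2^{-T_{s-1}}$. It takes time polynomial in $T_s$ and the input size. Hence the expected running time is polynomial.

Suppose that no set drawn in phases $1,\dots,s(u)$ separates $u$ and $v$. By induction on the phases, $u$ and $v$ have the same demands and receive the same shares throughout these phases. Hence $s(v)=s(u)$, and $u$ and $v$ lie in one cell. No shares of them are given out later, so $y_i(C)$ does not depend on the choice of $v\in C$.

Item (a) holds by definition. If $y_i(C)>0$, then a pair $(i,S)$ with $v\in S$ was drawn in a phase $s\le s(v)$, where $v\in C$. Then $C\subseteq S$, and (C2) gives (b).

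For (c), add the inequalities of Lemma~\ref{lem:reserve} over all phases. The second sum for one phase is the number $L_{ij}$ for the next, so the reserved amounts telescope. Thus the shares given to bin $i$ have total load at most $1+\sum_s6/T_s\le1+\eps$. The total share of every vertex is at least $1$, so the final normalization does not increase the loads.

Finally, the expected number of draws in phase $s$ that separate $u$ and $v$ is $T_sN_s\Delta(u,v)$. The event $s(u)\ge s$ is determined before this phase. Hence $u$ and $v$ lie in different cells with probability at most
\[
\Big(T_1N_1+\sum_{s\ge2}2^{-T_{s-1}}T_sN_s\Big)\Delta(u,v)=O\big(\eps^{-4}\log(2d/\eps)\big)\,\Delta(u,v),
\]
since $T_sN_s=O(T_s^4\log(dT_s))$.
\end{proof}

It remains to assign each cell to one bin. The following lemma is known; see \citet{LST} for $d=1$ and \citet{KLR} for general $d$. We include the usual iterated rounding proof.

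\begin{lemma}\label{lem:round}
Given shares that satisfy (a), (b) and (c), we can assign the cells to the bins in polynomial time so that all loads are at most $d+1+\eps$.
\end{lemma}
\begin{proof}
Call a variable $y_i(C)$ \emph{floating} if it lies in $(0,1)$. Call bin $i$ \emph{critical} if the sum of $1-y_i(C)$ over its floating variables exceeds $d$. Suppose that $p\ge1$ cells have floating variables and that $b$ bins are critical. The floating variables sum to $p$, so their number is
\[p+\sum_{\text{floating}}(1-y_i(C))>p+db.\]
Hence some nonzero change of the floating variables preserves (a) and all $d$ loads of every critical bin. Move in this direction until some variable reaches $0$ or $1$, and repeat.

The loads of bin $i$ do not change until the first moment at which it is not critical. After that, only the variables that are floating at that moment can change. By (b), each load of the bin then grows by at most the sum of $1-y_i(C)$ over these variables, which is at most $d$.
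\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unrelated}]
We may assume that $\eps\le1$. Apply Lemma~\ref{lem:cover} with $d=1$ and $\delta=\eps/30$, and rescale the weights. Construct the cells with parameter $\eps/4$, and apply Lemma~\ref{lem:round}. The violation is at most $(1+\eps/5)(2+\eps/4)\le2+\eps$. An edge is cut only if its endpoints lie in different cells. By Theorem~\ref{thm:cells}, the expected cost is $O_\eps(1)$ times the cost of the cover.
\end{proof}

\appendix
\section{Orthogonal Separators}\label{sec:separators}
Here we prove Lemma~\ref{lem:cover}. We use the following result, which is also stated in \citet[Appendix~A]{MM}.

\begin{theorem}[\citealp{CMM,BFK}]\label{thm:sep}
Let $\bar u$, $u\in V$, be vectors of length at most $1$ that satisfy (\ref{sdp:tr1}) and (\ref{sdp:tr2}). Let $m\ge2$ and fix $\delta\in(0,1)$. For a known $\alpha\ge1/\mathrm{poly}(n,m)$, we can sample in time $\mathrm{poly}(n,m)$ a set $S\subseteq V$ such that
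\begin{enumerate}
\item $\Pr(u\in S)=\alpha\|\bar u\|^2$ for all $u$;
\item $\Pr(u,v\in S)\le\alpha\|\bar u\|^2/m$ whenever $\|\bar u-\bar v\|^2\ge\delta\|\bar u\|^2$;
\item $\Pr(S\text{ separates }u\text{ and }v)\le\alpha D'\|\bar u-\bar v\|^2$ for all $(u,v)\in E$.
\end{enumerate}
Here $D'=O_\delta(\sqrt{\log n\log m})$, and $D'=O_\delta(1)$ if $G$ excludes a fixed minor.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Solve the SDP. As in \citet[Appendix~B]{MM}, we first remove short vectors. For $\tau$ uniform in $[\delta/(2k),\delta/k]$, let $\tilde u_i=\bar u_i$ if $\|\bar u_i\|^2\ge\tau$, and let $\tilde u_i=0$ otherwise. All constraints except (\ref{sdp:one}) still hold, and $\sum_i\|\tilde u_i\|^2\in[1-\delta,1]$.

The distance between $\bar u_i$ and $\bar v_i$ can grow only if exactly one of them is replaced with zero. By (\ref{sdp:tr2}), $\big|\|\bar u_i\|^2-\|\bar v_i\|^2\big|\le\|\bar u_i-\bar v_i\|^2$. So this happens with probability at most $(2k/\delta)\|\bar u_i-\bar v_i\|^2$, and the squared distance then grows by at most $\delta/k$. Hence the expected objective value is at most $3\,SDP$. There are at most $nk+1$ outcomes, and we fix the best one. Let $A_i=\{u:\tilde u_i\ne0\}$. By (\ref{sdp:load}), $a_{ij}(A_i)\le2k/\delta$.

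For each $i$, sample a set $S$ by Theorem~\ref{thm:sep} from the vectors $\tilde u_i$, with $m=2kd/\delta^3$ and scale $\alpha_i$. Note that $S\subseteq A_i$. Let $S_i=S$ if $a_{ij}(S)\le1+3\delta$ for all $j$, and let $S_i=\varnothing$ otherwise.

Fix $u\in A_i$, and let $B=\{v:\|\tilde u_i-\tilde v_i\|^2<\delta\|\tilde u_i\|^2\}$. For $v\in B$, (\ref{sdp:tr2}) gives
\[\langle\tilde u_i,\tilde v_i\rangle\ge\|\tilde u_i\|^2-\|\tilde u_i-\tilde v_i\|^2\ge(1-\delta)\|\tilde u_i\|^2.\]
So $a_{ij}(B)\le1/(1-\delta)\le1+2\delta$ by (\ref{sdp:spread}). By item~2 of Theorem~\ref{thm:sep},
\[\Exp[a_{ij}(S\setminus B)\mid u\in S]\le a_{ij}(A_i)/m\le\delta^2/d.\]
By Markov's inequality and a union bound over $j$, we have $\Pr(S_i=S\mid u\in S)\ge1-\delta$. Thus
\[(1-\delta)\alpha_i\|\tilde u_i\|^2\le\Pr(u\in S_i)\le\alpha_i\|\tilde u_i\|^2.\]

For each $i$, take $M$ independent copies of $S_i$, and give each the weight $1/(M\alpha_i(1-\delta)^3)$; the weights of equal copies are added. Then (C2) holds. Every nonzero probability $\Pr(u\in S_i)$ is at least inverse polynomial. By the Chernoff bound, for a polynomial $M$, with probability at least $0.9$ all $x_i(u)$ are within a factor $1\pm\delta$ of their means. In that case
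\[
\frac{\|\tilde u_i\|^2}{1-\delta}\le x_i(u)\le\frac{1+\delta}{(1-\delta)^3}\|\tilde u_i\|^2\le(1+6\delta)\|\tilde u_i\|^2,
\]
which implies (C1) and (C3). By item~3, the expected cost is at most $6D'\,SDP/(1-\delta)^3\le9D'\,SDP$. So with probability at least $0.8$ we obtain a $(1+6\delta)$-cover of cost at most $90D'\,SDP$. We can check whether this has happened, and we repeat the sampling until it does.
\end{proof}

\section{Violation $1+\eps$ for Identical Weights}\label{sec:identical}
In this section we prove Theorem~\ref{thm:identical}. We assume that $1/\eps\ge10$ is an integer and obtain violation $1+O(\eps)$; the theorem follows by rescaling $\eps$.

We first cut the graph into \emph{blocks} that are, apart from a small exceptional weight, no coarser than the optimal partition. We then compute a constant number of ways to subdivide each block, and choose among them by dynamic programming. Pruning a tree of balanced cuts by dynamic programming is an idea of \citet{AR}. Here the blocks allow us to use trees of constant size.

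For $S\subseteq U\subseteq V$, let $\partial_U(S)$ be the cost of the edges between $S$ and $U\setminus S$. We use the following algorithm for weighted Small Set Expansion.

\begin{theorem}[{\citealp[Theorem~2.1 and Section~2.3]{BFK}}]\label{thm:sse}
Let $w$ be a positive weight function on $U\subseteq V$, and let $\min_{v\in U}w(v)\le r\le w(U)/2$. A polynomial-time algorithm finds, with high probability, a nonempty set $S\subset U$ with $w(S)\le3r/2$ and
\[
\frac{\partial_U(S)}{w(S)}\le D'\cdot\min\Big\{\frac{\partial_U(X)}{w(X)}:X\subseteq U,\ 0<w(X)\le r\Big\}.
\]
Here $D'=O(\sqrt{\log n\log(w(U)/r)})$, and $D'=O(1)$ if $G$ excludes a fixed minor.
\end{theorem}

We make polynomially many calls to this algorithm, so we may assume that all of them succeed.

\subsec{Preprocessing}
Order the bins so that $\rho_1\ge\dots\ge\rho_k$. Keep only the bins $1,\dots,\ell$ with $\rho_i\ge\eps\rho_1/k$. In an optimal partition, move the contents of the other bins to bin $1$. This adds at most $\eps\rho_1$ to its weight and does not increase the cost. Call the result $P^*_1,\dots,P^*_\ell$. Let
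\[
\zeta=\frac{\eps^2\rho_1}{kn},\qquad w(v)=\lfloor\mu(v)/\zeta\rfloor+1,\qquad c_i=\lfloor(1+2\eps)\rho_i/\zeta\rfloor.
\]
Since $n\zeta\le\eps\rho_i$, we have $w(P_i^*)\le c_i$. Since $\mu\le\zeta w$, it suffices to find a partition with $w(P_i)\le(1+O(\eps))c_i$. All weights and capacities are now positive integers, and $n/\eps\le c_\ell\le c_1\le2kn/\eps^2$. In particular, $w(V)/c_\ell\le2k^2/\eps$.

Let $D_0=O(\sqrt{\log n\log(k/\eps)})$ bound the ratio in Theorem~\ref{thm:sse} for $r\ge c_\ell$. Let $D_1=O(\sqrt{\log n})$ bound it for $r=w(U)/2$. Both are $O(1)$ if $G$ excludes a fixed minor. For $X\subseteq V$, let $\opt(X)$ be the cost of the edges inside $X$ that $P^*$ cuts. Let $F(r)=\sum_{i:c_i>r}c_i$.

\subsec{Blocks}
For a partition of $V$ into blocks and a number $r$, let $Y_r$ be the set of vertices that lie both in a block of weight greater than $3r$ and in a part $P_i^*$ with $c_i\le r$.

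\begin{lemma}\label{lem:blocks}
We can compute polynomially many partitions of $V$ such that, with high probability, one of them has cost $O(D_0/\eps)\cdot OPT$ and satisfies
\begin{equation}\label{eq:fine}
w(Y_r)\le6\eps F(r)\qquad\text{for all }r\in\{c_1,\dots,c_\ell\}.
\end{equation}
\end{lemma}
\begin{proof}
Run the algorithm of Theorem~\ref{thm:unrelated} with violation $3$ several times, and keep the cheapest output. With high probability we get a partition $Q_1,\dots,Q_\ell$ of cost $O(D_0)\cdot OPT$ with $w(Q_i)\le3c_i$. Let $h=\lfloor\log_2\ell\rfloor+1$. For $0\le g<h$, let $W_g$ be the union of the sets $Q_i$ with $2^gc_1\le c_1+\dots+c_i<2^{g+1}c_1$. The sets $W_g$ partition $V$, and
\begin{equation}\label{eq:prefix}
w(W_0)+\dots+w(W_g)\le6\cdot2^gc_1.
\end{equation}

We guess numbers $z_g\ge\opt(W_g)$ with $\sum_gz_g\le4\,OPT$. To do so, we first guess a number $z\in[\opt(V),2\opt(V)]$ that is zero or a power of two. We then try all vectors $z_g=m_gz/h$, where the $m_g$ are nonnegative integers with $\sum_gm_g\le2h$. There are at most $8^h=O(k^3)$ such vectors, and one of them is suitable. Each guess yields one partition, and we analyze a correct guess.

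Process each nonempty $W_g$ as follows. Let $\phi=2z_g/(\eps\,w(W_g))$ and $U=W_g$. For $r=c_\ell,c_{\ell-1},\dots,c_1$, in this order, repeat the following step while $U\ne\varnothing$.
\begin{itemize}
\item If $w(U)\le2r$, remove all of $U$ as one set.
\item Otherwise, apply Theorem~\ref{thm:sse} to $U$ and $r$. If the returned set $S$ satisfies $\partial_U(S)\le D_0\phi\,w(S)$, remove it from $U$. If it does not, or if $U$ has no vertex of weight at most $r$, pass to the next $r$.
\end{itemize}
The blocks are the nonempty intersections of the sets $Q_i$ with the removed sets and with the final remainders $U$. The edges cut while processing $W_g$ cost at most $D_0\phi\,w(W_g)=2D_0z_g/\eps$. This proves the bound on the cost.

Fix $g$ and $r$, and let $U$ be the remainder at the moment when we finish with $r$. All sets removed so far have weight at most $2r$, so $Y_r\cap W_g\subseteq U$. Every nonempty $X\subseteq U$ with $w(X)\le r$ has $\partial_U(X)>\phi\,w(X)$. Apply this to the nonempty sets $P_i^*\cap U$ with $c_i\le r$. If there are any, we get
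\[
\phi\sum_{i:c_i\le r}w(P_i^*\cap U)<2\opt(W_g)\le2z_g.
\]
In either case, $w(Y_r\cap W_g)\le\eps\,w(W_g)$.

If $Y_r$ meets $Q_i$, then $3r<w(Q_i)\le3c_i$. Hence $c_i>r$ and $c_1+\dots+c_i\le F(r)$. Therefore $Y_r$ meets only sets $W_g$ with $2^gc_1\le F(r)$. Summing over these sets and using (\ref{eq:prefix}), we get (\ref{eq:fine}).
\end{proof}

\subsec{Subdividing the Blocks}
A nonempty set $X$ is \emph{pure} if $w(X\cap P_i^*)\ge(1-\eps)w(X)$ for some $i$. A subset $X$ of a block $B$ is \emph{light} if $w(X)\le\eps\,w(B)$. Let $K=2/\eps^2$.

\begin{lemma}\label{lem:options}
For each block $B$, we can compute in polynomial time a list of $2^{O(K)}$ partitions of $B$, called \emph{options}, into pieces of weight at least $w(B)/K$. In one of the options, every piece is pure or light, and the cost of the cut edges is $O(D_1\eps^{-1}\log(1/\eps))\cdot\opt(B)$.
\end{lemma}
\begin{proof}
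We build a binary tree of sets with root $B$. Light nodes are leaves. To split any other node $X$, start with $U=X$. While $w(X\setminus U)<\eps\,w(X)/2$, apply Theorem~\ref{thm:sse} with $r=w(U)/2$, and remove the returned set from $U$. If a call is needed when $|U|=1$, make $X$ a leaf instead. Otherwise, the children of $X$ are $X\setminus U$ and $U$.

The last call removes at most $3/4$ of the remaining weight. So the final $U$ has weight at least $(1-\eps/2)w(X)/4\ge w(X)/5$. Thus both children have weight at least $\eps\,w(X)/2$, and every node has weight at least $w(B)/K$. The tree therefore has at most $K$ leaves. The options are all partitions of $B$ into nodes of the tree.

Consider a node $X$ that is neither pure nor light. There is a union $Y$ of parts of $P^*$ such that both $X\cap Y$ and $X\setminus Y$ have weight at least $\eps\,w(X)$. Indeed, if some part contains an $\eps$ fraction of $w(X)$, take this part; otherwise, add parts until their union does. At every call made for $X$, both $U\cap Y$ and $U\setminus Y$ have weight at least $\eps\,w(X)/2$. So $|U|\ge2$, and $X$ is not a leaf. Moreover, the lighter of these two sets shows that the minimum in Theorem~\ref{thm:sse} is at most $2\opt(X)/(\eps\,w(X))$.

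Let $\sigma(X)\le1/2$ be the fraction of $w(X)$ that lies in the lighter child. For the final $U$ we have $w(X\setminus U)\le4w(U)$, and hence $w(X\setminus U)\le4\sigma(X)w(X)$. So splitting $X$ costs at most
\begin{equation}\label{eq:split}
\frac{2D_1\opt(X)}{\eps\,w(X)}\cdot w(X\setminus U)\le\frac{8D_1}{\eps}\,\sigma(X)\opt(X).
\end{equation}

Now descend from the root, stopping at every node that is pure or light. This gives an option. The split nodes that contain both ends of a given edge form a path $X_1\supset\dots\supset X_m$ from the root. We have $w(X_{t+1})\le e^{-\sigma(X_t)}w(X_t)$ and $w(X_m)>\eps\,w(B)$. Hence $\sum_t\sigma(X_t)\le\ln(1/\eps)+1$. Summing (\ref{eq:split}) over the split nodes proves the lemma.
\end{proof}

\begin{lemma}\label{lem:pack}
Suppose that the blocks satisfy (\ref{eq:fine}) and that each block is partitioned into pure and light pieces. Then the pieces can be assigned to the bins so that bin $i$ receives weight at most $(1+11\eps)c_i$.
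\end{lemma}
\begin{proof}
Let $H$ be the union of the pieces that are not pure. Put each pure piece in the bin $i$ for which $P_i^*$ contains a $1-\eps$ fraction of its weight. In this way bin $i$ receives at most $w(P_i^*\setminus H)/(1-\eps)$.

Give bin $i$ the quota $q_i=w(P_i^*\cap H)+6\eps c_i$. Order the remaining pieces by nonincreasing weight of their blocks. Put them in bins $1,2,\dots$, passing to the next bin as soon as the current one has received its quota. All pieces are placed, because $\sum_iq_i>w(H)$.

By (\ref{eq:fine}), the pieces in $H$ whose blocks have weight greater than $3c_i$ have total weight at most
\[
\sum_{i':c_{i'}>c_i}w(P^*_{i'}\cap H)+6\eps F(c_i)\le\sum_{i'<i}q_{i'}.
\]
They come first in the order, so they are all placed before we reach bin $i$. Every piece in $H$ is light, so each such piece placed in bin $i$ has weight at most $3\eps c_i$. Hence bin $i$ exceeds its quota by at most $3\eps c_i$. Its total weight is at most $c_i/(1-\eps)+9\eps c_i\le(1+11\eps)c_i$.
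\end{proof}

\subsec{Choosing the Options}
We do not know which pieces are pure, but the packing depends only on their weights. The following dynamic program adapts the one of \citet{HoS} for scheduling on related machines.

\begin{lemma}\label{lem:dp}
Let $b_1,\dots,b_\ell$ be polynomially bounded capacities. Suppose that we can choose one option for each block, at total cost $z$, so that the pieces can be packed into bins of capacities $b_i$. Then we can find in polynomial time a choice of cost at most $z$, together with a packing into bins of capacities $(1+\eps)^2b_i$.
\end{lemma}
\begin{proof}
Define the \emph{size} of a piece of weight $x$ as the least number of the form $\lfloor(1+\eps)^e\rfloor$, $e\in\{0,1,\dots\}$, that is at least $x$. The size is at most $(1+\eps)x$. So the assumed packing remains valid for the sizes and the capacities $\hat b_i=\lfloor(1+\eps)b_i\rfloor$.

We maintain a \emph{pool}, initially empty, that consists of a multiset of sizes and an integer amount of \emph{sand}. At each time $t=1,\dots,\max(w(V),\max_i\hat b_i)$, we do the following.
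\begin{enumerate}
\item For each block $B$ with $\lceil w(B)/K\rceil=t$, choose an option, pay its cost, and add the sizes of its pieces to the pool.
\item Turn every size in the pool that is at most $\eps t$ into the same amount of sand.
\item For each bin with $\hat b_i=t$, remove some sizes and an integer amount of sand, of total at most $t$.
\end{enumerate}
A run is \emph{successful} if the pool is empty at the end.

At time $t$, all sizes in the pool lie in $[\eps t/2,2Kt]$. This interval contains $O(\eps^{-1}\log(K/\eps))$ possible sizes. Each has multiplicity at most $n$, and the amount of sand is at most $2w(V)$. So there are polynomially many pools for each $t$. Treating the blocks and bins one at a time, we find a cheapest successful run by a shortest path computation.

The assumed packing gives a successful run of cost $z$. Indeed, if a piece of a block $B$ is packed into bin $i$, then $w(B)/K\le\hat b_i$, so the piece enters the pool by time $\hat b_i$. Bin $i$ can therefore remove its own pieces, either as sizes or as sand.

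Conversely, take a successful run. Keep the pieces that have turned into sand in a queue, and let the bins take sand from its front. Assign each such piece to the first bin that takes any of it. Assign every other piece to the bin that removes it. Bin $i$ receives at most one piece that it did not remove in full, and that piece has size at most $\eps\hat b_i$. So the bin receives weight at most $(1+\eps)\hat b_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:identical}]
For each partition given by Lemma~\ref{lem:blocks}, compute the options of Lemma~\ref{lem:options}. Run the dynamic program with $b_i=(1+11\eps)c_i$, and output the cheapest partition found. Every successful run gives a partition with violation $1+O(\eps)$.

Consider the blocks promised by Lemma~\ref{lem:blocks}. By Lemmas~\ref{lem:options} and~\ref{lem:pack}, the hypothesis of Lemma~\ref{lem:dp} holds with $z=O(D_1\eps^{-1}\log(1/\eps))\cdot OPT$, because $\sum_B\opt(B)\le OPT$. So the output costs at most
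\[O\big(D_0\eps^{-1}+D_1\eps^{-1}\log(1/\eps)\big)\cdot OPT.\]
Substituting the bounds on $D_0$ and $D_1$ completes the proof.
\end{proof}

\section{Partitioning with Several Resources}\label{sec:multi}
We now prove Theorem~\ref{thm:multi}. Let $d_0$ be a sufficiently large absolute constant. For $d\le d_0$, we apply Lemma~\ref{lem:cover}, Theorem~\ref{thm:cells} and Lemma~\ref{lem:round}, with both accuracy parameters equal to a small multiple of $\min(\eps,1)/d_0$. This gives violation $d+1+\eps$ and the stated cost.

For $d>d_0$ we obtain violation $O(\log d/\log\log d)$, which is less than $d$. We use the following case of the rounding theorem for column-sparse packing constraints.

\begin{theorem}[{\citealp[Section~5]{HS}}]\label{thm:hs}
Let $d>d_0$. Given shares that satisfy (a), (b) and (c) of Theorem~\ref{thm:cells} with $\eps=1$, we can assign the cells to the bins in expected polynomial time so that all loads are $O(\log d/\log\log d)$.
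\end{theorem}

Apply Lemma~\ref{lem:cover} with $\delta=1/10$, and rescale the weights to get a $1$-cover. Theorems~\ref{thm:cells} and~\ref{thm:hs} give a random assignment $\pi$ of $V$ to the bins with loads $O(\log d/\log\log d)$ and
\[\Pr(\pi(u)\ne\pi(v))\le O(\log d)\,\Delta(u,v).\]
To remove the factor $\log d$, we use $\pi$ for each vertex only with probability $O(1/\log d)$. The other vertices are placed by a truncated form of the rounding of \citet{KT}.

Let $\tau=\sqrt{\ln d}$ and $\kappa=8\ln d/\ln\ln d$. Independently of $\pi$, let each pair $(i,S)$ arrive according to a Poisson process of rate $\nu(i,S)$ during the time interval $[0,\tau]$. \emph{Discard} bin $i$ if, for some $j$, the sum of $a_{ij}(S)$ over its arrivals exceeds $\kappa+1$. For a vertex $v$, consider the first arrival $(i,S)$ with $v\in S$. If it exists and bin $i$ is not discarded, put $v$ in bin $i$. Otherwise, call $v$ \emph{leftover} and put it in bin $\pi(v)$. All loads are at most $\kappa+1+O(\log d/\log\log d)$, as required.

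We bound the probability that $v$ is leftover. For fixed $i$ and $j$, the sum of $a_{ij}(S)$ over the arrivals is a combination of independent Poisson variables with coefficients in $[0,1]$, and its mean is at most $\tau$. By the Chernoff bound, it exceeds $\kappa$ with probability at most
\[(e\tau/\kappa)^\kappa\le(\ln d)^{-\kappa/4}=d^{-2}.\]
So bin $i$ is discarded with probability at most $1/d$, even with one additional arrival. By (P3) and (C1), the expected number of arrivals that contain $v$ and belong to a discarded bin is at most $2\tau/d$. Also, no arrival contains $v$ with probability at most $e^{-\tau}$. Hence
\[\Pr(v\text{ is leftover})\le e^{-\tau}+2\tau/d=O(1/\log d).\]

Finally, consider an edge $(u,v)$. By (C1), the pairs whose sets meet $\{u,v\}$ have total rate at least $1$. So the first such arrival separates $u$ and $v$ with probability at most $\Delta(u,v)$. If this does not happen, then either $u$ and $v$ are put in the same bin, or both are leftover. Since $\pi$ is independent of the arrivals, the edge is cut with probability at most
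\[
\Delta(u,v)+O(1/\log d)\cdot O(\log d)\,\Delta(u,v)=O(\Delta(u,v)).
\]
The expected cost is therefore within a constant factor of the cost of the cover. This proves Theorem~\ref{thm:multi}.

\end{document}
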